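\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{mainlemma}{Main Lemma}

\newcommand{\la}{\lambda}
\newcommand{\vp}{\varphi}
\newcommand{\ga}{\gamma}
\newcommand{\Can}{\operatorname{Can}}
\newcommand{\st}{\operatorname{st}}

\title{\bf A short proof of the linear equivalence\\ of Young tableau bijections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pak and Vallejo proved that eight classical maps on Young tableaux are
linearly equivalent, each being computable with at most 36 calls to any
other. We derive this from two observations on jeu de taquin slides and
four textbook facts. The proof lowers the constant from 36 to~3.
\end{abstract}

\section*{Introduction}

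Young tableaux come with many algorithms: some insert entries, some slide
them, and some move one tableau through another. Pak and Vallejo~\cite{PV}
showed that eight of the best known are interchangeable. Given a subroutine
for one of them, any other can be computed by a bounded number of calls to
that subroutine, together with bookkeeping of linear cost.

Their proof arranges twelve reductions into four cycles, and rests on sixteen
propositions and six lemmas. Its hardest step concerns the first fundamental
symmetry~$\rho_1$. This map accepts only Littlewood--Richardson tableaux, and
it is made to simulate general tableau switching through two successive
enlargements of the input. Pak and Vallejo conjectured that $\rho_1$ equals
the second fundamental symmetry~$\rho_2$, and pointed out that this would
shorten the proof and bring the constant down to~12. Danilov and
Koshevoy~\cite{DK} proved the equality by means of their theory of arrays.
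These two papers together give the shortest chain of reductions that we know
of in the literature.

In this paper we give a direct proof, which starts from the following remark.
To switch a tableau with a canonical tableau is to rectify it one row at a
time, from the bottom up. The RSK correspondence does the same thing, and both
procedures keep a list of the intermediate shapes. Their outputs are therefore
the same numbers, indexed differently. With the symmetry of RSK, this shows in
a few lines that a single call to $\rho_1$ computes the Sch\"utzenberger
involution, and also that $\rho_1=\rho_2$. The other ingredient is the familiar
rule for evacuating a tableau made of two layers. It expresses each of the
eight maps through at most three evacuations of normal shapes. No longer
chains of reductions are needed.

Sections~\ref{sec:basic} and~\ref{sec:main} contain the definitions and the
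main results. Section~\ref{sec:prop} states the properties we use, and
Section~\ref{sec:red} derives all the reductions from them. The remaining
proofs are in Section~\ref{sec:proofs}, which opens with an account of what is
due to earlier authors. Section~\ref{sec:further}, which is not needed for the
main results, treats the inverse maps.

\smallskip
{\bf Notation.} We keep the names of the maps from~\cite{PV}, except that we
write $\xi$ for the map called $\xi^{\rm N}$ there, since we never evacuate a
skew shape. We abbreviate $\xi(\psi(A))$ to $\xi\psi A$, and so on. Diagrams
are drawn in English notation. Propositions are quoted from the literature;
lemmas and theorems are proved here.

\section{Basic definitions}\label{sec:basic}

\subsection{Young tableaux and matrices}\label{sec:tab}

A \emph{tableau} $A$ of shape $\la/\mu$ with $n$ \emph{letters} is a
semistandard filling of $\la/\mu$ with entries in $\{1,\dots,n\}$. It is
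\emph{normal} if $\mu=\varnothing$. Its \emph{Gelfand--Tsetlin pattern} is the
chain
\[
\mu=A^{(0)}\subset A^{(1)}\subset\dots\subset A^{(n)}=\la,
\]
where $A^{(j)}$ consists of $\mu$ and the cells with entries $\le j$. If the
outer shape of $B$ is the inner shape of~$A$, then $B\star A$ is the tableau
obtained by concatenating the two chains. Thus the entries of $A$ are
increased by the number of letters of~$B$. The \emph{canonical tableau}
$\Can(\mu)$ has shape $\mu$, and its $i$-th row is filled with $i$'s. The
\emph{standard order} lists the cells of a tableau by increasing entry, and
from left to right among equal entries. Numbering the cells of $A$ in this
order gives its \emph{standardization} $\st A$.

As in the circuits of~\cite{PV}, one parameter $k$ describes the input:
tableaux have $k$ rows, possibly empty, and $k$ letters, possibly unused;
matrices are $k\times k$, with nonnegative integer
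entries.\footnote{Appending unused letters adds a constant to the entries of
the outputs of $\xi$ and $\chi$ below, and has no other effect.}
Let $J$ be the permutation matrix with ones on the antidiagonal. We use five
constructions.

\begin{itemize}
\item The \emph{recording matrix} of $A$ is $M_A=(m_{i,j})$, where $m_{i,j}$
counts the $j$'s in row~$i$. Together with the inner shape it determines~$A$.

\item Every matrix $M$ is the recording matrix of a tableau $[M]$. Take the
inner shape $\mu_i=\sum_{r>i}\sum_j m_{r,j}$, so that no two cells share a
column.

\item For a normal tableau $T$ with $n$ letters, $T^\bullet$ is obtained by
rotating its $k$ rows through $180^\circ$ and replacing each entry $x$ by
$n+1-x$. For $n=k$ we have $M_{T^\bullet}=JM_TJ$.

\item The normal tableau $\ga A$ is defined by
\[
(\ga A)^{(k-i)} \,=\, A^{(i)} \text{ with its first $i$ parts deleted},
\qquad 0\le i\le k .
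\]
These partitions interlace because the $A^{(i)}$ do. Taking successive
differences gives the formula for $\ga$ in \cite[\S3.5]{PV}.

\item A tableau $A$ is a \emph{Littlewood--Richardson} (LR) \emph{tableau} if,
as its rows are read from right to left starting at the top, the number of
$(j+1)$'s read never exceeds the number of $j$'s. This means that
\[
m_{1,j+1}+\dots+m_{i,j+1}\,\le\, m_{1,j}+\dots+m_{i-1,j}
\qquad (i\le k,\ j<k).
\]
The same inequalities say that the transpose $M_A^t$ is the recording matrix
of a normal tableau. This tableau is the \emph{companion} $\tau A$.
\end{itemize}

\noindent
In particular, for every normal $T$, the tableau $[M_T^t]$ is an LR tableau
with companion~$T$.

\subsection{The eight maps}\label{sec:maps}

A \emph{slide} of $A$ into a corner of its inner shape starts with a hole at
that corner. The smaller of the entries to the right of and below the hole
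moves into it, the lower one in case of a tie. This is repeated until there is
no such entry. The final position of the hole is then \emph{vacated}, that is,
removed from the outer shape.

\smallskip
{\bf 1)} The \emph{RSK map} is $\vp(V)=(P(V),Q(V))$. One row-inserts the words
$1^{v_{i,1}}\cdots k^{v_{i,k}}$ for $i=1,\dots,k$. The result is $P(V)$, and
$Q(V)^{(i)}$ is the shape reached after the $i$-th word.

\smallskip
{\bf 2)} \emph{Jeu de taquin} $\psi$ performs slides until the tableau is
normal. This is also called \emph{rectification}.

\smallskip
{\bf 3)} The \emph{Sch\"utzenberger involution} $\xi$, or \emph{evacuation},
applies to a normal tableau $T$ with $n$ letters. Delete the entry $x$ in the
top left cell, slide into that cell, and label the vacated cell $n+1-x$.
Repeat until no entry of $T$ is left. The labels form $\xi T$.

\smallskip
{\bf 4)} \emph{Tableau switching} $\zeta(B,A)=(A',B')$ applies to $B$ of shape
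$\pi/\mu$ and $A$ of shape $\la/\pi$. Slide $A$ into the cells of $B$, taken
in decreasing standard order, and label each vacated cell with the entry of
$B$ at which the slide began. Then $A'$ is what becomes of $A$, and the labels
form a tableau~$B'$. See \cite{BSS,L} for this description of switching.

\smallskip
One case of switching is used so often that we give it a name. For
\emph{any} tableau $A$ of shape $\la/\mu$, define $\rho A$ by
\[
\zeta(\Can(\mu),A)\,=\,(\psi A,\rho A).
\]
The remaining definitions of \cite[\S\S3.4--3.6]{PV} now read as follows.

\smallskip
{\bf 5)} The \emph{Littlewood--Robinson map} is $\phi(A)=(\psi A,\rho\rho A)$.

\smallskip
{\bf 6)} The \emph{reversal} $\chi A$ is the second component of
$\zeta(\xi\psi A,\rho A)$.

\smallskip
{\bf 7)} The \emph{first fundamental symmetry} $\rho_1$ is the restriction of
$\rho$ to LR tableaux.

\smallskip
{\bf 8)} The \emph{second fundamental symmetry} is $\rho_2=\tau^{-1}\xi\ga$.
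It sends an LR tableau $A$ of shape $\la/\mu$ and weight $\nu$ to the LR
tableau of shape $\la/\nu$ with companion $\xi\ga A$. There is at most one such
tableau, and Lemma~\ref{lem:sym} will show that there is one.

\subsection{Computational preliminaries}\label{sec:cost}

Tableaux are stored as Gelfand--Tsetlin patterns, so an input is an array of
about $k^2$ integers. A map has \emph{linear cost} if it runs in time linear
in the size of its input. The maps of linear cost that we need are $\star$ and
the splitting of a chain into two, the maps $\Can$, $\ga$, $A\mapsto M_A$,
$M\mapsto[M]$, $T\mapsto T^\bullet$, and the transposition and reflection of a
matrix. Each consists of $O(k^2)$ copies, additions and subtractions.

Only $M\mapsto[M]$ creates integers larger than those in its input, namely
sums of entries. This map is also used in \cite[\S4.3]{PV} and, as is implicit
there, we allow each integer enough space to hold such a
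sum.\footnote{Some convention of this kind is unavoidable. The identity matrix
has entries $0$ and $1$, while the patterns of its RSK image contain the
number~$k$.}

\section{Reductions and main results}\label{sec:main}

\subsection{Linear reductions}

A map $\alpha$ is \emph{computed with $s$ calls} to a map $\beta$ if it is
given by a fixed finite sequence of steps, of which $s$ apply $\beta$ to a part
of the current data, and the others have linear cost. Such a sequence is a
$\beta$-based ps-circuit of cost $s$ in the sense of \cite[\S2.1]{PV}, since
applying $\beta$ to a part of the data is a parallel circuit with the identity
in one branch. Two maps are \emph{linearly equivalent} if each is computed in
this way from the other.

\subsection{Main results}

The following is Theorem~1 of~\cite{PV}, with $3$ in place of~$36$.

\begin{theorem}\label{thm:main}
The maps $\vp$, $\psi$, $\xi$, $\zeta$, $\phi$, $\chi$, $\rho_1$, $\rho_2$ are
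linearly equivalent. Any one of them can be computed with at most three calls
to any other.
\end{theorem}

The time bound of \cite[Theorem~2]{PV} follows as it does there.

\begin{theorem}\label{thm:time}
Let $m\ge2$ bound the first part of the outer shape of the input or, in the
case of $\vp$, the sum of the entries of the matrix. Then each of the eight
maps can be computed in time $O(k^3\log m)$.
\end{theorem}

\section{Properties of the maps}\label{sec:prop}

\subsection{Four classical facts}

These are the only results quoted in the proof of Theorem~\ref{thm:main}.

\begin{prop}[{\cite[\S\S1.2, 2.1]{Fu}}]\label{p:rect}
The tableau $\psi A$ does not depend on the order of the slides. It is
obtained by row-inserting the rows of $A$, each from left to right, beginning
with the bottom row. In other words, $\psi A=P(JM_A)$.
\end{prop}

\begin{prop}[{\cite[\S4.1]{Fu}}]\label{p:sym}
For every matrix $V$ we have $Q(V)=P(V^t)$.
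\end{prop}

\begin{prop}[{\cite[Appendix A.1]{Fu}}]\label{p:dual}
For every normal tableau $T$ we have $\xi T=\psi(T^\bullet)$ and $\xi\xi T=T$.
\end{prop}

\begin{prop}[{\cite[\S5.2]{Fu}}]\label{p:lr}
A tableau $A$ is an LR tableau exactly when $\psi A$ is canonical.
\end{prop}

Since $M_{T^\bullet}=JM_TJ$, Propositions~\ref{p:rect} and~\ref{p:dual} give
\begin{equation}\label{e:xi}
\xi T\,=\,\psi(T^\bullet)\,=\,P(M_TJ).
\end{equation}

\subsection{Two observations on slides}

The first observation is that switching with a canonical tableau is RSK.

\begin{lemma}\label{lem:rsk}
Let $A$ be a tableau of shape $\la/\mu$, and let $Q=Q(JM_A)$. For
$0\le i\le k$, the partition $(\rho A)^{(i)}$ consists of $\la_1,\dots,\la_i$
followed by the parts of $Q^{(k-i)}$. Consequently,
\[
\vp(JM_A)\,=\,(\psi A,\ \ga\rho A).
\]
\end{lemma}

For example, take $k=3$ and
\[
A=\begin{matrix}\cdot&\cdot&2&2\\ \cdot&1&3\\ 2&3\end{matrix}\,,
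\qquad\text{so that}\qquad
\psi A=\begin{matrix}1&2&2\\ 2&3&3\end{matrix}\,,
\qquad
\rho A=\begin{matrix}\cdot&\cdot&\cdot&1\\ \cdot&\cdot&\cdot\\ 1&2\end{matrix}\,.
\]
Inserting the rows $23$, $13$, $22$ produces the shapes $(2)$, $(3,1)$,
$(3,3,0)$. These are the underlined tails in the pattern
$(\underline{3,3,0})\subset(4,\underline{3,1})\subset(4,3,\underline{2})
\subset(4,3,2)$ of~$\rho A$.

The second observation is that the first stage of an evacuation is a
switching.

\begin{lemma}\label{lem:evac}
Let $B$ be normal and $\zeta(B,A)=(A',B')$, where $B$ and $A$ may have any
numbers of letters. Then
\[
\xi(\xi B\star A)\,=\,\xi A'\star B'.
\]
\end{lemma}

\subsection{The fundamental symmetries}

The two observations identify both fundamental symmetries.

\begin{lemma}\label{lem:sym}
For every tableau $A$, the tableau $\rho A$ is an LR tableau. If $A$ is itself
an LR tableau, then
\[
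\rho\rho A=A,\qquad \ga\rho A=\xi\tau A,\qquad \rho_1A=\rho_2A .
\]
\end{lemma}

The three lemmas are proved in Section~\ref{sec:lemmas}.

\section{The linear reductions}\label{sec:red}

Every map is compared with $\xi$ directly.

\begin{mainlemma}
Let $\alpha$ be one of the eight maps. Then $\xi$ can be computed with one
call to~$\alpha$, and $\alpha$ can be computed with at most three calls
to~$\xi$.
\end{mainlemma}

\subsection{Reduction of $\xi$ to each map}\label{sec:down}

Let $T$ be normal, and let $\mu$ be the inner shape of $T^\bullet$.
By~\eqref{e:xi}, the tableau $\xi T$ equals $\psi(T^\bullet)$, and it is the
first component of each of
\[
\vp(M_TJ),\qquad \phi(T^\bullet),\qquad \zeta(\Can(\mu),T^\bullet).
\]
Next, $\xi T=\chi T$, because $\psi T=T$ and $\rho T$ has no cells. Finally,
$T$ is the companion of the LR tableau $[M_T^t]$, so Lemma~\ref{lem:sym} gives
\[
\xi T\,=\,\ga\rho_1[M_T^t]\,=\,\ga\rho_2[M_T^t].
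\]
This proves the first half of the Main Lemma.

\subsection{Reduction of each map to $\xi$}\label{sec:up}

Put $C=\Can(\mu)$ and $D=\xi C$. No call is needed to find~$D$. Indeed,
$\tau C=C$ and $\rho C$ is the empty tableau of shape $\mu/\mu$, so
Lemma~\ref{lem:sym} gives $D=\ga\rho C$, that is,
$D^{(j)}=(\mu_{k-j+1},\dots,\mu_k)$.

Let $A$ have shape $\la/\mu$. Apply Lemma~\ref{lem:evac} to the pairs $(C,A)$
and $(\xi\psi A,\rho A)$. For some normal tableau $E$ we obtain
\begin{align}
\xi(D\star A)&\,=\,\xi\psi A\star\rho A, \label{e:one}\\
\xi(\psi A\star\rho A)&\,=\,E\star\chi A. \label{e:two}
\end{align}
By~\eqref{e:one}, one call yields $\rho A$ and $\xi\psi A$. This computes
$\rho_1=\rho_2$. A second call, on $\xi\psi A$, yields $\psi A$. This computes
$\psi$. It also computes $\vp$, since $\vp(V)=(\psi A,\ga\rho A)$ for $A=[JV]$,
by Lemma~\ref{lem:rsk}. A third call yields either $\chi A$, by~\eqref{e:two},
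or $\rho\rho A$, by~\eqref{e:one} applied to~$\rho A$. This computes $\chi$
and~$\phi$.

Only $\zeta$ is left. Let $B$ have shape $\pi/\mu$, let $A$ have shape
$\la/\pi$, and let $\zeta(B,A)=(A',B')$. In switching the pair $(C\star B,A)$,
we slide $A$ first into the cells of $B$, which turns it into $A'$, and then
into the cells of~$C$. Hence
$\zeta(C\star B,A)=(\psi A',\,\rho A'\star B')$. By Lemma~\ref{lem:evac}, and
then by~\eqref{e:one} applied to~$A'$,
\begin{equation}\label{e:three}
\xi\bigl(\xi(C\star B)\star A\bigr)
\,=\,\xi\psi A'\star\rho A'\star B'
\,=\,\xi(D\star A')\star B'.
\end{equation}
So two calls yield $B'$ and $\xi(D\star A')$, and a third yields $D\star A'$,
hence~$A'$. This completes the proof of the Main Lemma.

\section{Proof of results}\label{sec:proofs}

\subsection{Brief overview of earlier work}

The framework and both theorems, the first with constant~36, are due to Pak
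and Vallejo~\cite{PV}. We have kept several of their steps: the reductions of
$\xi$ to $\vp$ and to $\chi$ (\S\S4.7, 4.12), the circuit for $\chi$ together
with the explicit form of $D$ (\S4.13), and the device of spreading out rows
so that an arbitrary input becomes admissible (\S\S4.3, 4.11). Azenhas,
Conflitti and Mamede~\cite{ACM} later added further maps to the list, taking
the theorem as their starting point.

Lemma~\ref{lem:evac} is known. It belongs to the treatment of evacuation by
switching in \cite[\S5]{BSS}, and it is the normal case of relation
$(\circledast)$ of~\cite{PV}, which is proved there by a calculation with
Bender--Knuth transformations. An argument close to ours is used for shifted
tableaux in~\cite{CNO}. In \cite[\S4.6]{PV}, general switching is written as
three evacuations of \emph{skew} shapes, an operation outside the list of
eight. Identity~\eqref{e:three} uses normal shapes only. It is a relation of
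the kind familiar from the cactus group; compare~\cite{KB,HK}.

The equality $\rho_1=\rho_2$ is the theorem of Danilov and Koshevoy
\cite[Theorem~4]{DK}. Azenhas~\cite{Az} studies $\rho_1$ row by row through
the skew RSK correspondence, and compares it with the other known symmetry
maps. Companion tableaux are treated by van Leeuwen~\cite{L}. The identity
$Q(JM_A)=\xi\tau A$, which is one step in our proof of Lemma~\ref{lem:sym},
appears in a more general form in \cite[Introduction, Theorem~3.9]{Ou}.

We have not seen Lemma~\ref{lem:rsk} stated in this form, but it is elementary
and may well be known. It has a local counterpart in the relation between the
RSK growth rule and the Bender--Knuth involution, described as folklore
in~\cite{SV}. Our contribution is to use it, together with~\eqref{e:three}, in
place of both the construction in \cite[\S4.9]{PV} and the theory of arrays.

\subsection{Proof of lemmas}\label{sec:lemmas}

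\begin{proof}[Proof of Lemma~\ref{lem:rsk}]
Let $A_{>i}$ be the tableau formed by rows $i+1,\dots,k$ of~$A$. The entries
greater than $i$ in $\Can(\mu)$ fill exactly the inner shape of $A_{>i}$, and
the switching treats these cells first. Stop it when they have been used up.
The cells vacated so far are those where $\rho A$ exceeds $i$, so the current
outer shape is $(\rho A)^{(i)}$.

A hole moves only down and to the right. Hence the first $i$ rows of $A$ are
untouched, while $A_{>i}$ has been rectified below them. So $(\rho A)^{(i)}$
consists of $\la_1,\dots,\la_i$ followed by the shape of $\psi(A_{>i})$.

The first $k-i$ words that RSK reads from $JM_A$ are the rows of $A_{>i}$,
from the bottom up. By Proposition~\ref{p:rect}, the shape of $\psi(A_{>i})$
is therefore $Q^{(k-i)}$. Deleting the first $i$ parts for each $i$ gives
$\ga\rho A=Q$, and $P(JM_A)=\psi A$ by the same proposition.
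\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:evac}]
Put $S=\xi B$, so that $\xi S=B$. We first note that the evacuation of $S$
vacates the cells of $B$ in decreasing standard order. For standard $S$ this
is the definition of~$\xi$. The general case follows because rotation and
slides commute with standardization:\footnote{For slides, the rule for ties
selects the entry that is earlier in standard order. Equal entries lie in
distinct columns before and after the slide, and each moves at most one column
to the left, so their order is preserved.}
the evacuations of $S$ and $\st S$ vacate the same cells in the same order,
and $\xi(\st S)=\st B$ by Proposition~\ref{p:dual}.

Now let $B$ have $p$ letters, let $A$ have $q$ letters, and evacuate
$S\star A$. The entries of $S$ are smaller than the others, so they are deleted
first. For the same reason, after each of these deletions the hole travels
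through what is left of $S$ just as if $A$ were absent. It reaches the cell
which the evacuation of $S$ vacates at this step, and from there it performs a
slide of~$A$. By the previous paragraph, these are exactly the slides that
define $\zeta(B,A)$.

If the deleted entry is $x$, then the slide of $A$ begins at an entry $p+1-x$
of~$B$, and the vacated cell is labelled $q+(p+1-x)$. So when $S$ is exhausted,
the labels form $B'$ with its entries increased by~$q$. What remains is $A'$
with its entries increased by~$p$. An entry $p+y$ of this tableau produces the
label $q+1-y$, so the rest of the evacuation gives~$\xi A'$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sym}]
Let $B$ be normal, $\zeta(B,A)=(A',B')$ and $\zeta(A',B')=(B'',A'')$. Using
Lemma~\ref{lem:evac} twice, and $\xi^2=1$, we get
\[
\xi B''\star A''\,=\,\xi(\xi A'\star B')\,=\,\xi B\star A ,
\]
so $(B'',A'')=(B,A)$. For $B=\Can(\mu)$ this says
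$\zeta(\psi A,\rho A)=(\Can(\mu),A)$. Thus $\rho A$ rectifies to $\Can(\mu)$,
and it is an LR tableau by Proposition~\ref{p:lr}.

Now let $A$ be an LR tableau of shape $\la/\mu$ and weight~$\nu$. Then
$\psi A=\Can(\nu)$, so $\rho A$ has shape $\la/\nu$, and the last formula for
$\zeta$ gives $\rho\rho A=A$. By Lemma~\ref{lem:rsk}, Proposition~\ref{p:sym}
and~\eqref{e:xi}, in this order,
\[
\ga\rho A\,=\,Q(JM_A)\,=\,P(M_A^tJ)\,=\,\xi\tau A .
\]
Replacing $A$ by $\rho A$ gives $\ga A=\xi\tau\rho A$. So the companion of
$\rho A$ is $\xi\ga A$, which means that $\rho A=\rho_2A$.
\end{proof}

\subsection{Proof of theorems}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\alpha$ and $\beta$ be two of the maps. By the Main Lemma, we can compute
$\alpha$ with at most three calls to $\xi$, and replace each of these by one
call to~$\beta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:time}]
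We quote one more fact~\cite{KB}. On tableaux with $n$ letters, $\xi$ is a
product of $\binom n2$ Bender--Knuth transformations, and each of these changes
a single partition $T^{(r)}$ of the pattern, by the rule
\[
T^{(r)}_i\ \longmapsto\
\min\bigl(T^{(r+1)}_i,T^{(r-1)}_{i-1}\bigr)
+\max\bigl(T^{(r-1)}_i,T^{(r+1)}_{i+1}\bigr)-T^{(r)}_i ,
\]
where $T^{(r-1)}_0=\infty$. The tableaux evacuated in Section~\ref{sec:up}
have $k$ rows, at most $3k$ letters, and at most $m$ columns. So each of the at
most three calls takes $O(k^3)$ operations on integers of $O(\log m)$ bits. The
other steps take $O(k^2)$ such operations.
\end{proof}

\section{Further bijections}\label{sec:further}

Pak and Vallejo conjectured that $\vp$ and $\phi$ are linearly equivalent to
their inverses \cite[Conjecture~2]{PV}. The identities above prove this too.

\begin{theorem}\label{thm:inv}
Theorem~\ref{thm:main} remains true when $\vp^{-1}$ and $\phi^{-1}$ are added
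to the list.
\end{theorem}

\begin{proof}
It suffices to extend the Main Lemma to these two maps. By~\eqref{e:one} we
have $D\star A=\xi(\xi\psi A\star\rho A)$, so two calls to $\xi$ recover $A$
from $\psi A$ and~$\rho A$. If we are given $\phi(A)$, one further call finds
$\rho A=\rho(\rho\rho A)$. If we are given $\vp(V)=(P,Q)$, put $A=[JV]$, so
that $\psi A=P$. The weight of $Q$ lists the row sums of $V$, and so determines
the shape of~$A$. Lemma~\ref{lem:rsk} then gives $\rho A$ at linear cost, and
$V=JM_A$.

Conversely, let $T$ be normal of shape~$\nu$. The LR tableau $[M_{\xi T}^t]$
has weight $\nu$ and companion $\xi T$. Lemmas~\ref{lem:rsk} and~\ref{lem:sym}
therefore give
\[
\vp^{-1}(\Can(\nu),T)\,=\,JM_{\xi T}^t .
\]
Next let $A=(\xi T)^\bullet$, so that $\psi A=T$. Then $\rho\rho A$ is an LR
tableau of weight $\nu$ with the same shape as~$A$. Write it as $S^\bullet$,
with $S$ normal. Propositions~\ref{p:dual} and~\ref{p:lr} give
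$\xi S=\Can(\nu)$, whence
\[
\phi^{-1}\bigl(T,(\xi\Can(\nu))^\bullet\bigr)\,=\,(\xi T)^\bullet .
\]
Since $\xi\Can(\nu)$ is explicit, one call to either inverse computes~$\xi T$.
\end{proof}

\section{Final remarks}

\noindent
{\bf 1.} Several ingredients of the original proof of Theorem~\ref{thm:main}
play no part here. These are the Bender--Knuth description of $\xi$ and
$\zeta$, switching restricted to pairs of LR tableaux, the two enlargements of
\cite[\S4.9]{PV}, and the description of the image of $\ga$, which is obtained
there through hives.

\medskip\noindent
{\bf 2.} We do not know whether the constant 3 is optimal. The reduction of
evacuation of skew shapes to the eight maps, left open in \cite[\S6.7]{PV}, is
not part of Theorem~\ref{thm:main}, and our argument does not settle it.

\end{document}
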